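\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\RT}{\mathsf{RT}}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\WKL}{\mathsf{WKL}_0}
\newcommand{\WWKL}{\mathsf{WWKL}_0}
\newcommand{\REG}{G_\delta\text{-}\mathsf{REG}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\uh}{{\upharpoonright}}

\begin{document}

\title{Ramsey's theorem and the regularity of measure}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\RT^n_{<\infty,\ell}$ be Ramsey's theorem for $n$-tuples with
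$\ell$ colors allowed in the solution. We prove that for $n\geq 8$ it
implies the regularity of Lebesgue measure for $G_\delta$ sets if and
only if $\ell$ is less than the little Schr\"oder number $S_n$. We
decide the implication for all but finitely many pairs $(n,\ell)$. In
particular, forms of Ramsey's theorem strictly below $\ACA$ prove
theorems of measure theory. As applications we show that
(1) $\RT^4_{<\infty,5}+\WWKL$ proves the dominated convergence theorem,
and its $\omega$-models contain $r$-random sets for every $r$;
(2) for all $n\geq2$, over $\omega$-models, $\RT^n_{<\infty,\ell}$
implies that every Cauchy sequence has a subsequence of finite length
if and only if $\ell<S_n$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

A partition theorem and a measure argument are two ways of producing a
set that one cannot compute, and it is natural to ask how far the first
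can replace the second. Ramsey's theorem for triples replaces much of
measure theory, for the simple reason that it implies $\ACA$. Below
$\ACA$ the best known result is negative. Liu \cite{Liu} proved a cone
avoidance theorem for closed sets and deduced that $\RT^2_2$ does not
imply $\WWKL$, the principle that a closed set of positive measure has
a point.

This paper shows that for larger exponents there is a wide range of
Ramsey theorems which are strictly weaker than $\ACA$ and yet prove a
basic theorem of measure theory. We also find where this range ends.

\begin{definition}
For $n,\ell\geq1$, $\RT^n_{<\infty,\ell}$ states that for every $k$ and
every $c:[\mathbb N]^n\to k$ there is an infinite $H$ such that $c$
takes at most $\ell$ values on $[H]^n$.

$\REG$ states that every $G_\delta$ subset of $2^{\mathbb N}$ contains
an $F_\sigma$ set of the same measure.
\end{definition}

Seetapun \cite{SS} proved that $\RT^2_2$ does not imply $\ACA$. Wang
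\cite{Wang} proved the same for $\RT^n_{<\infty,\ell}$ when $\ell$ is
large with respect to $n$, while Dorais et al.\ \cite{DDHMS} obtained
$\ACA$ for small $\ell$. The exact bound is the Catalan number $C_n$,
indexed here as the number of ordered binary trees with $n$ leaves.

\begin{theorem}[Cholak and Patey \cite{CP}]
\label{thCP}
$\RT^n_{<\infty,\ell}$ admits cone avoidance if and only if
$\ell\geq C_n$. In particular, $\WKL+\RT^n_{<\infty,C_n}$ does not
imply $\ACA$.
\end{theorem}

Dobrinen and Simpson \cite{DS} introduced $\REG$, related it to almost
everywhere domination, and conjectured that it implies $\ACA$. Cholak,
Greenberg and Miller \cite{CGM} refuted the conjecture. Kjos-Hanssen,
Miller and Solomon \cite{KMS} showed that the oracles needed for it are
those relative to which every Martin-L\"of random set is $2$-random.
These oracles are high, so $\REG$ does not follow from $\WKL+\RT^2_2$,
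which has an $\omega$-model of low$_2$ sets \cite{CJS}. We know of no
earlier derivation of $\REG$ from a form of Ramsey's theorem weaker
than $\ACA$.

Let $S_n$ be the little Schr\"oder number, the number of ordered trees
with $n$ leaves in which no node has exactly one child. Our main
result is as follows.

\begin{theorem}
\label{th1}
\begin{enumerate}
\item If $1\leq\ell<\min\{S_n,(n-1)!\}$, then
$\RCA+\RT^n_{<\infty,\ell}$ proves $\REG$.
\item There is an $\omega$-model of $\WKL$ which satisfies
$\RT^n_{<\infty,S_n}$ for every $n$ and does not satisfy $\REG$.
\end{enumerate}
Consequently, for $n\geq8$, $\RT^n_{<\infty,\ell}$ implies $\REG$ over
$\RCA$ if and only if $\ell<S_n$.
\end{theorem}

The three sequences begin as follows.
\[
\begin{array}{c|cccccccc}
n&2&3&4&5&6&7&8&9\\ \hline
C_n&1&2&5&14&42&132&429&1430\\
(n-1)!&1&2&6&24&120&720&5040&40320\\
S_n&1&3&11&45&197&903&4279&20793
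\end{array}
\]
For example, $\RT^8_{<\infty,\ell}$ stops implying $\ACA$ at $\ell=429$
and stops implying $\REG$ at $\ell=4279$. The theorem leaves open only
the pairs with $3\leq n\leq7$ and $(n-1)!\leq\ell<S_n$.

Part (2) comes from an avoidance theorem. As in \cite{Liu}, the
coloring is arbitrary, and we prevent the solution from giving short
lists that contain a correct answer. Here the lists need only be c.e.,
and their size may grow.

\begin{definition}
A \emph{$Z$-trace} of $f\in\omega^\omega$ is a uniformly $Z$-c.e.\
sequence $(T_j)_{j\in\omega}$ with $f(j)\in T_j$ for all $j$. Let
$\exp_0(j)=j$ and $\exp_{d+1}(j)=2^{\exp_d(j)}$. A sequence $(T_j)$ is
\emph{tame} if there is a $d$ such that $|T_j|\leq\exp_d(j)$ for all
$j$. We say that $f$ \emph{escapes} $Z$ if $f$ has no tame $Z$-trace.
\end{definition}

\begin{theorem}
\label{th2}
Suppose that $f$ escapes $Z$, that $m\geq1$, and that
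$c:[\omega]^m\to k$.
\begin{enumerate}
\item[(A$_m$)] There is an infinite $G$ such that $c$ takes at most
$S_{m+1}$ values on $[G]^m$ and $f$ escapes $Z\oplus G$.
\item[(B$_m$)] If $c\leq_T Z$, then $S_{m+1}$ can be replaced by $S_m$.
\end{enumerate}
\end{theorem}

Both bounds are optimal (Remark \ref{rem1}). We next state two
applications. The first says that a cone avoiding Ramsey theorem turns
Martin-L\"of randomness into randomness of every arithmetical level. We
use the dominated convergence theorem in the form $\mathsf{DCT}'$ of
Avigad, Dean and Rute \cite{ADR}, where the limit function is given.
They showed that over $\RCA$ it is equivalent to the assertion that
every $G_\delta$ set of positive measure has a point, and that it does
not follow from $\WKL$.

\begin{corollary}
\label{cor1}
Let $1\leq\ell<\min\{S_n,(n-1)!\}$. Then $\WWKL+\RT^n_{<\infty,\ell}$
proves the dominated convergence theorem. Each of its $\omega$-models
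meets every class of positive measure that is arithmetical in a member
of the model, and so contains $r$-random sets for all $r$. This applies
to $\WWKL+\RT^4_{<\infty,5}$, which does not prove $\ACA$.
\end{corollary}

The second concerns the first step in the usual proof of the
Riesz--Fischer theorem, and is exact for every exponent. Cauchy
sequences are not assumed to come with a rate of convergence. A
sequence $(a_i)$ has \emph{finite length} if the partial sums of
$\sum_i d(a_i,a_{i+1})$ are bounded.

\begin{corollary}
\label{cor2}
For $n\geq2$ and $\ell\geq1$ the following are equivalent.
\begin{enumerate}
\item $\ell<S_n$.
\item In every $\omega$-model of $\RCA+\RT^n_{<\infty,\ell}$, every
Cauchy sequence in a separable metric space has a subsequence of finite
length.
\end{enumerate}
The same is true with $\WKL$ in place of $\RCA$.
\end{corollary}

Section \ref{sec2} fixes notation. Section \ref{sec3} describes two
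colorings and proves Theorem \ref{th1}(1). Section \ref{sec4} proves
Theorem \ref{th2}. Theorem \ref{th1}(2) and the corollaries are derived
in Section \ref{sec5}, and Section \ref{sec6} lists what remains open.

\section{Preliminaries}
\label{sec2}

We follow \cite{Simpson} for reverse mathematics and \cite{DH} for
randomness. We write $E<X$ if every element of $E$ is less than every
element of $X$. A \emph{tail} of $X$ is a set $X\setminus[0,t)$, and
$[X]^{\leq m}$ is the set of nonempty subsets of $X$ with at most $m$
elements.

A \emph{Schr\"oder tree} is either a single leaf or an ordered list of
at least two Schr\"oder trees. Thus $S_n$ counts the Schr\"oder trees
with $n$ leaves. The number of nonempty lists of Schr\"oder trees with
$p$ leaves in total is
\[
w_p=\sum_{n_1+\cdots+n_a=p}S_{n_1}\cdots S_{n_a},
\]
where $a\geq1$ and all $n_i\geq1$. Separating the last child of the
root from the others gives
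\begin{equation}
\label{eq1}
S_{m+1}=\sum_{p=1}^m w_p\,S_{m+1-p}.
\end{equation}
The classical recurrence $(n+1)S_{n+1}=3(2n-1)S_n-(n-2)S_{n-1}$ for
$n\geq2$ (see \cite{Stanley}) gives $S_{n+1}\leq6S_n$. Since $S_8<7!$,
we have $S_n<(n-1)!$ for all $n\geq8$. So the last sentence of Theorem
\ref{th1} follows from parts (1) and (2).

A closed subset of $2^\omega$ is coded by a binary tree, an $F_\sigma$
set by a sequence of such trees, and a $G_\delta$ set by its
complement. Comparisons between the measures of such sets are
arithmetical statements about the codes. They do not assert that the
measures exist as real numbers. We use the following form of the
effective regularity theorem of Kurtz and Kautz
\cite[Section 6.8]{DH}.

\begin{fact}
\label{fac1}
If $P\subseteq2^\omega$ is arithmetical in $Z$, then for some $r$ the
jump $Z^{(r)}$ computes a sequence of codes for closed sets
$D_k\subseteq P$ with $\mu(P\setminus D_k)\leq2^{-k}$.
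\end{fact}

For a $G_\delta$ set $P=\bigcap_iU_i$ coded by $Z$, this is provable in
$\ACA$ with $r=1$. Indeed, $Z'$ finds clopen $U_{k,i}\subseteq U_i$
with $\mu(U_i\setminus U_{k,i})\leq2^{-k-i-1}$, and we take
$D_k=\bigcap_iU_{k,i}$.

\section{Basic ideas and two colorings}
\label{sec3}

The closed sets in Fact \ref{fac1} are several jumps too complicated.
We remove these jumps with two computable colorings of $n$-tuples. The
first has $S_n$ colors, and an infinite set omitting one of them traces
a given $\Delta^0_2$ function. The second has $(n-1)!$ colors, and an
infinite set omitting one of them is high. The second coloring makes
the data describing the $D_k$ into a $\Delta^0_2$ function. The first
then replaces this function by a few guesses, at a small cost in
measure.

\subsection{Coloring by trees}

Coloring a tuple by what happens to an approximation between its
elements is the method of \cite{DDHMS,CP}. The feature we need is that
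ties are recorded, so that the trees need not be binary.

Let $f\leq_TZ'$, and let $(f_s)$ be a $Z$-computable approximation to
$f$. Let $e(s)$ be the least $j\leq s$ with $f_s(j)\neq f_{s+1}(j)$,
or $s$ if there is none. Then $e(s)\to\infty$. For $x<y$ put
\[
\Delta(x,y)=\min\{e(s):x\leq s<y\}.
\]
If $\Delta(x,y)\geq j$ then $f_x\uh j=f_y\uh j$. Also
\begin{equation}
\label{eq2}
\Delta(x,z)=\min\{\Delta(x,y),\Delta(y,z)\}\qquad(x<y<z).
\end{equation}

The \emph{shape} of a nonempty finite set is a Schr\"oder tree. The
shape of a singleton is a leaf. For a larger set $\{x_1<\cdots<x_n\}$,
cut it at all gaps where $\Delta(x_i,x_{i+1})$ is least, and list the
shapes of the pieces in order. On $n$-element sets, shape is a
$Z$-computable coloring with $S_n$ colors.

\begin{lemma}
\label{lem1}
Let $H$ be infinite, and suppose that some Schr\"oder tree is not the
shape of any subset of $H$. Then there are a number $b$ and an infinite
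$Y=\{y_0<y_1<\cdots\}\leq_TZ\oplus H$ such that, for every $j$, the
sequence $(f_{y_i}\uh j)_{i\in\omega}$ changes fewer than $b^j$ times.
In particular, $T_j=\{f_y(j):y\in Y\}$ is a $Z\oplus H$-trace of $f$
with $|T_j|\leq b^{j+1}$.
\end{lemma}

\begin{proof}
Call a set a \emph{star} if $\Delta$ is constant on its pairs. Suppose
that every infinite $Z\oplus H$-computable subset of $H$ contains
arbitrarily large finite stars. We show by induction that every
Schr\"oder tree occurs as a shape in every tail of $H$.

This is clear for a leaf. Consider $(\theta_1,\ldots,\theta_k)$. By the
induction hypothesis and $e(s)\to\infty$, we can compute from
$Z\oplus H$ finite subsets $B_0<B_1<\cdots$ of $H$ such that each $B_i$
has at least two elements and contains sets of all the shapes
$\theta_1,\ldots,\theta_k$, and such that
$d_i=\Delta(\min B_i,\max B_i)$ is strictly increasing.

The set $\{\min B_i:i\in\omega\}$ contains a star of size $k+2$, with
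value $a$, say. By \eqref{eq2}, the first $k+1$ of the corresponding
blocks have $d_i\geq a$. At most one has $d_i=a$, so $k$ of them have
$d_i>a$. By \eqref{eq2} again, $\Delta$ exceeds $a$ inside each of
these $k$ blocks and equals $a$ on every pair taken from two different
ones. Choose sets of shapes $\theta_1,\ldots,\theta_k$ from these
blocks, in order. Their union has shape $(\theta_1,\ldots,\theta_k)$.

This contradicts the hypothesis. So there are $b$ and an infinite
$Y\leq_TZ\oplus H$ containing no star of size $b+1$. Cut $Y$ at all
gaps with $\Delta(y_i,y_{i+1})<j$, and call the resulting intervals
$j$-pieces. There is one $0$-piece. The minima of the $(j+1)$-pieces
within one $j$-piece form a star. Hence there are at most $b^j$ many
$j$-pieces, and $f_y\uh j$ is constant on each.
\end{proof}

\subsection{Coloring by permutations}

The passage from dominating functions to induction at the end of the
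next proof follows an idea of H\"olzl, Jain and Stephan \cite{HJS}.

\begin{lemma}
\label{lem2}
Let $1\leq\ell<(n-1)!$. Then $\RCA+\RT^n_{<\infty,\ell}$ proves that
for every $Z$ some function dominates all total $Z$-computable
functions. It also proves induction for each arithmetical formula.
\end{lemma}

\begin{proof}
Note that $n\geq3$. By ignoring coordinates we have
$\RT^2_{<\infty,\ell}$ and $\RT^1_{<\infty,\ell}$. As $\ell$ is
standard, the latter gives the infinite pigeonhole principle.

Fix $Z$. Let $t_e(x)$ be the least $s>x$ such that, for all $u\leq x$,
$\Phi^Z_e(u)$ halts within $s$ steps with value at most $s$. The
partial function $t_e$ is nondecreasing, its domain is an initial
segment, and it is total if and only if $\Phi^Z_e$ is total. The
relation $t_e(x){\downarrow}\leq y$ is $Z$-decidable. We first show:
\begin{equation}
\label{eq3}
\forall b\,\exists x_0\,\forall e\leq b\
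\bigl(t_e(x_0){\downarrow}\ \rightarrow\ t_e\text{ is total}\bigr).
\end{equation}
Color $x<y$ by the number of $e\leq b$ with
$t_e(x){\downarrow}\leq y$, and take an infinite set with at most
$\ell$ colors. On this set the size of
$\{e\leq b:t_e(x){\downarrow}\}$ takes at most $\ell$ values, so it is
least at some $x_0$. These finite sets decrease with $x$, so they are
constant from $x_0$ on. This proves \eqref{eq3}. Since totality is
$\Pi^0_2$-complete, \eqref{eq3} and bounded $\Sigma^0_1$ comprehension
give bounded $\Pi^0_2$ comprehension, and hence $\Sigma^0_2$ induction.

\emph{The coloring.} For $x<x'$, let $p(x,x')$ be the least $e<x$ with
$t_e(x){\downarrow}\geq x'$, and let $p(x,x')=x$ if there is none. Put
$m=n-1$. A \emph{pattern} is a pair $(\pi,K)$, where $\pi$ is a
permutation of $\{1,\ldots,m-1\}$ and $K\subseteq\{1,\ldots,m-1\}$
satisfies
\[
i\in K\ \wedge\ i'<i\ \rightarrow\ \pi(i')<\pi(i).
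\]
There are $i$ possible ranks for $\pi(i)$ among
$\pi(1),\ldots,\pi(i)$, and for the top rank we may also put $i$ into
$K$. So there are $\prod_{i=1}^{m-1}(i+1)=m!$ patterns. A tuple
$x_1<\cdots<x_m$ \emph{realizes} $(\pi,K)$ if the numbers
$p_i=p(x_i,x_{i+1})$ satisfy
\[
\pi(i)<\pi(i')\rightarrow p_i<p_{i'},
\qquad K=\{i:p_i=x_i\}.
\]
A tuple realizes at most one pattern. Color $x_1<\cdots<x_m<y$ by the
pattern obtained when $p$ is calculated using only the values
$t_e(x)\leq y$. If no pattern is obtained, use a fixed one. This
coloring is $Z$-computable, and for large $y$ it gives the pattern
realized by $x_1,\ldots,x_m$, if there is one. So
$\RT^n_{<\infty,\ell}$ gives an infinite $H$ in which some pattern
$(\pi,K)$ is not realized.

\emph{Realizing the pattern.} Assume that no $Z\oplus H$-computable
function dominates all total $Z$-computable functions. We obtain a
contradiction by realizing $(\pi,K)$ in $H$.

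Gap $i$ lies between positions $i$ and $i+1$. We treat the gaps in
increasing order of $\pi(i)$, and assign to each a value $a_i$ larger
than all values assigned before. The treated gaps outside $K$ join the
positions $1,\ldots,m$ into intervals. An initial run of these
intervals is \emph{frozen}, meaning that their entries $x_i$ have been
chosen. The frozen intervals are those ending at a treated gap in $K$.
Each other interval has a \emph{supply}. This is a
$Z\oplus H$-computable sequence $u_0<u_1<\cdots$ of tuples from $H$,
indexed by the positions of the interval, each of which satisfies
$p(x_i,x_{i+1})=a_i<x_i$ at all gaps inside the interval. At the start,
all intervals are singletons with supply $H$.

Let $i$ be the next gap, and let $b$ be the largest value assigned so
far, or $0$ at the start.

\textbf{Case i}: $i\notin K$. All gaps to the left of a gap in $K$ are
treated before it, so neither interval adjacent to $i$ is frozen. By
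\eqref{eq3}, we can compute tuples $u_0<u_0'<u_1<u_1'<\cdots$, taken
alternately from the left and right supplies, such that
$x^k=\max u_k$ and $y^k=\min u'_k$ satisfy
\[
\forall e\leq b\ \bigl(t_e(x^k){\uparrow}\ \vee\ t_e(x^k)<y^k\bigr).
\]
Apply our assumption to the function $k\mapsto y^k$. It gives a total
$t_e$ with $t_e(x^k)\geq t_e(k)>y^k$ for infinitely many $k$. For all
large such $k$ we have $b<p(x^k,y^k)\leq e<x^k$. Let $a_i\in(b,e]$ be a
value taken infinitely often. By \eqref{eq3} applied to $e$, the
relation $p(x^k,y^k)=a_i$ is $Z\oplus H$-decidable for large $k$. The
corresponding tuples $u_k\cup u_k'$ form a supply for the joined
interval.

\textbf{Case ii}: $i\in K$. All gaps to the left of $i$ have been
treated, so the interval ending at position $i$ is the first one that
is not frozen. Freeze it using a tuple $u$ from its supply with
$\max u>b$, and put $a_i=\max u$. If there is an earlier frozen entry,
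let $x$ be the last one, and require also that $\min u$ exceed $x$ and
all defined values $t_e(x)$ with $e<x$. This makes $p(x,\min u)=x$.

When all gaps have been treated, freeze the last interval as in Case
ii. The resulting tuple has $p_i=a_i$ for all $i$, and $p_i=x_i$
exactly for $i\in K$. It realizes $(\pi,K)$, a contradiction.

\emph{Induction.} Let $D$ dominate all total $Z$-computable functions.
Then
\begin{equation}
\label{eq4}
\Phi_e^Z\text{ is total}\ \leftrightarrow\
\exists x_0\,\forall x\geq x_0\ t_e(x){\downarrow}\leq D(x).
\end{equation}
So every $\Pi^0_2$ formula with parameter $Z$ is equivalent to a
$\Sigma^0_2$ formula with parameter $Z\oplus D$. By repeating this, any
given arithmetical formula is equivalent to a $\Sigma^0_2$ formula with
a suitable parameter. We have already proved induction for those.
\end{proof}

\subsection{From the colorings to regularity}

The use of traces to cover null sets comes from Terwijn and Zambella
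\cite{TZ}; see Barmpalias, Miller and Nies \cite{BMN} for traces of
$\Delta^0_2$ functions. The final passage to a limit is similar to an
argument in \cite{KMS}.

\begin{proof}[Proof of Theorem \ref{th1}(1)]
Let $\M$ be any model of $\RCA+\RT^n_{<\infty,\ell}$. By Lemma
\ref{lem2}, adding all arithmetically definable sets to $\M$ gives a
model of $\ACA$ with the same first order part. We reason in this
extension, in which the proof of Lemma \ref{lem1} is valid, and check
that the final code belongs to $\M$.

Let $P$ be a $G_\delta$ set coded by $Z\in\M$, and take $r$ and $D_k$
from Fact \ref{fac1}. The jump $Z^{(r+1)}$ computes the measures of the
$D_k$. So it computes clopen sets $D_{k,j}$, for $j\geq k\geq1$, which
decrease in $j$ to $D_k$ and satisfy
$\mu(D_{k,j}\setminus D_k)\leq2^{-j^2}/j$. Put
\[
E_k=D_{k,k},\qquad
B_j=\bigcup_{1\leq k\leq j}(D_{k,j}\setminus D_{k,j+1}).
\]
Then $\mu(B_j)\leq2^{-j^2}$ and
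$E_k\setminus\bigcup_{j\geq k}B_j\subseteq D_k\subseteq E_k$.

By \eqref{eq4}, for every $X\in\M$ there is a $W\in\M$ with
$X''\leq_TW'$. Iterating this, take $W\in\M$ with
$Z^{(r+1)}\leq_TW'$. Let $f(j)$ be the code of $B_j$, so that
$f\leq_TW'$. Since $\ell<S_n$, some infinite $H\in\M$ omits a shape for
a $W$-computable approximation to $f$. Lemma \ref{lem1} gives a
$W\oplus H$-trace $(T_j)$ of $f$ with $|T_j|\leq b^{j+1}$.

Let $O_j$ be the union of the clopen sets of measure at most
$2^{-j^2}$ whose codes belong to $T_j$. These sets are uniformly
$\Sigma^0_1$ in $W\oplus H$, and
\[
B_j\subseteq O_j,\qquad \mu(O_j)\leq b^{j+1}2^{-j^2}.
\]
Let $E_k[t]$ be a $W$-computable array of clopen sets such that, for
each $k$, $E_k[t]=E_k$ for all large $t$. Define
\[
F=\bigcup_{k\geq1}\bigcup_s\Bigl(\bigcap_{t\geq s}E_k[t]\setminus
\bigcup_{j\geq k}O_j\Bigr).
\]
This $F_\sigma$ set has a $W\oplus H$-computable code, which therefore
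belongs to $\M$. The term indexed by $k,s$ is contained in $D_k$, so
$F\subseteq P$. For large $s$ its measure is at least
\[
\mu(P)-2^{-k}-\sum_{j\geq k}b^{j+1}2^{-j^2}.
\]
Letting $k\to\infty$ gives $\mu(F)=\mu(P)$.
\end{proof}

When $\M$ is an $\omega$-model, this proof applies unchanged to every
class $P$ that is arithmetical in a member of $\M$.

\section{Construction and verification}
\label{sec4}

We now prove Theorem \ref{th2}. The function $f$ is fixed, and (A$_m$)
and (B$_m$) are understood to hold for all $Z$ that $f$ escapes. By
transferring the coloring, both apply inside any infinite
$Z$-computable set. The induction on $m$ follows the scheme of Wang
\cite{Wang}, and the forcing descends from \cite{SS,CJS,DJ}. The main
point is Lemma \ref{lem6}, where the finite Ramsey theorem bounds the
size of a trace.

\subsection{Some operations}

A \emph{trace operator over $Z$} is a $Z$-computable assignment of a
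finite set $\Psi^F_j$ to each finite set $F$ and each $j$, such that
\begin{itemize}
\item $\Psi_j^F\subseteq\Psi_j^{F'}$ whenever $F$ is an initial segment
of $F'$, and
\item for some $d$, $|\Psi^F_j|\leq\exp_d(j)$ for all $F$ and $j$.
\end{itemize}
For infinite $G$, let $\Psi^G_j$ be the union of the $\Psi^F_j$ over
the finite initial segments $F$ of $G$. There are countably many trace
operators over $Z$. Every tame uniformly $Z\oplus G$-c.e.\ sequence has
the form $(\Psi^G_j)$: run its enumeration for $\max F$ steps with
oracle $Z\oplus F$, and keep only the first $\exp_d(j)$ numbers.

For $F<X$, say that $(F,X)$ \emph{defeats} $\Psi$ if there is a $j$
such that $f(j)\notin\Psi_j^{F\cup\rho}$ for all finite
$\rho\subseteq X$.

\begin{lemma}
\label{lem3}
If $f$ escapes $Z$, then every nonempty $\Pi^{0,Z}_1$ subclass of
$2^\omega$ has a member $X$ such that $f$ escapes $Z\oplus X$.
\end{lemma}

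\begin{proof}
Let $\mathcal P$ be such a class. Consider an enumeration $(T^X_j)$
with oracle $Z\oplus X$, truncated so that $|T_j^X|\leq\exp_d(j)$ for
all $X$. By compactness, $T_j=\bigcap_{X\in\mathcal P}T^X_j$ is
uniformly $Z$-c.e. It is tame, so $f(j)\notin T_j$ for some $j$. Then
$\{X\in\mathcal P:f(j)\notin T^X_j\}$ is a nonempty $\Pi^{0,Z}_1$
class. Treat all such enumerations in turn, and take $X$ in the
intersection of the resulting classes.
\end{proof}

Call $X$ \emph{admissible} if it is infinite and $f$ escapes
$Z\oplus X$.

\begin{lemma}
\label{lem4}
Suppose that $f$ escapes $Z$. Let $\mathcal D_0,\mathcal D_1,\ldots$ be
classes closed under subsets, such that for each $i$ every admissible
set has an admissible subset in $\mathcal D_i$. Then some admissible
set has a tail in each $\mathcal D_i$.
\end{lemma}

\begin{proof}
Use Mathias conditions $(F,X)$ with $X$ admissible. We can always add
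an element to $F$, and we can always shrink $X$ into $\mathcal D_i$. So
it suffices to extend $(F,X)$ to defeat a given trace operator $\Psi$.

For each $j$, start with $F_0=F$ and repeatedly search for an end
extension $F_{i+1}$ of $F_i$ by elements of $X$ with
$\Psi_j^{F_{i+1}}\supsetneq\Psi_j^{F_i}$. The sets
$T_j=\bigcup_i\Psi_j^{F_i}$ form a tame uniformly $Z\oplus X$-c.e.\
sequence. Choose $j$ with $f(j)\notin T_j$. The last $F_i$ found for
this $j$, together with the part of $X$ above it, defeats $\Psi$.
\end{proof}

\begin{lemma}
\label{lem5}
\textup{(B$_1$)} holds, and \textup{(A$_1$)} and \textup{(A$_m$)}
together imply \textup{(B$_{m+1}$)}.
\end{lemma}

\begin{proof}
For (B$_1$), take an infinite color class. Now let
$c:[\omega]^{m+1}\to k$ be $Z$-computable. By (A$_1$) and Lemma
\ref{lem4}, there is an admissible $X$ such that
$c^*(\sigma)=\lim_{y\in X}c(\sigma\cup\{y\})$ exists for all
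$\sigma\in[\omega]^m$. Apply (A$_m$) with oracle $Z\oplus X$ to get an
admissible $Y\subseteq X$ and a set $K$ of at most $S_{m+1}$ colors
containing all values of $c^*$ on $[Y]^m$. Choose elements of $Y$ in
increasing order, each time taking the first one that keeps all
$c$-colors in $K$. Every sufficiently large element of $Y$ qualifies,
so this gives an infinite $Z\oplus Y$-computable set as required.
\end{proof}

\subsection{Construction}

It remains to prove (A$_m$), assuming (A$_q$) for $1\leq q<m$. By Lemma
\ref{lem5} we also have (B$_p$) for $1\leq p\leq m$. Fix $Z$ and
$c:[\omega]^m\to k$.

For each $\sigma$ of size $p$ with $1\leq p<m$, the statement
(A$_{m-p}$) applies to the coloring $\tau\mapsto c(\sigma\cup\tau)$
above $\sigma$, inside any admissible set. So Lemma \ref{lem4} gives an
admissible $X_0$ and sets $g(\sigma)\subseteq k$, for
$\sigma\in[\omega]^{\leq m}$, such that
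$|g(\sigma)|\leq S_{m+1-|\sigma|}$ and
\begin{equation}
\label{eq5}
c(\sigma\cup\tau)\in g(\sigma)\quad
\text{for all $\tau$ of size $m-|\sigma|$ in some tail of $X_0$.}
\end{equation}
The tail depends on $\sigma$. For $|\sigma|=m$ we simply put
$g(\sigma)=\{c(\sigma)\}$.

By iterating Lemma \ref{lem3} and (B$_p$), choose a countable Turing
ideal $\M$ containing $Z$ and $X_0$ such that $f$ escapes every member
of $\M$, and $\M$ satisfies $\WKL$ and $\RT^p_{<\infty,S_p}$ for
$1\leq p\leq m$. Neither $c$ nor $g$ need belong to $\M$.

\begin{definition}
A \emph{guess} on a set $P$ is a function $g'$ assigning to each
$\sigma\in[P]^{\leq m}$ a subset of $k$ of size at most
$S_{m+1-|\sigma|}$.

A \emph{palette} is a sequence $J=(J_1,\ldots,J_m)$, where $J_p$ is a
family of at most $w_p$ subsets of $k$, each of size at most
$S_{m+1-p}$. Let $\operatorname{col}(J)$ be the union of all sets in
all the $J_p$.

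A finite set $E\subseteq P$ is \emph{$J$-good for $g'$} if $E$ is
nonempty and $g'(\sigma)\in J_{|\sigma|}$ for all
$\sigma\in[E]^{\leq m}$.
\end{definition}

There are finitely many palettes, and
$|\operatorname{col}(J)|\leq S_{m+1}$ by \eqref{eq1}.

A \emph{condition} consists of a finite set $F_J$ for each palette $J$
and an infinite $X\subseteq X_0$ in $\M$. We require, for each $J$,
that $F_J<X$ and that every $m$-element subset of $F_J\cup X$ meeting
$F_J$ have its color in $\operatorname{col}(J)$. Extension means
Mathias extension of each $(F_J,X)$.

\begin{fact}
\label{fac2}
Given a condition, let $E\subseteq X$ be $J$-good for $g$, and let
$Y\subseteq X$ be an infinite set in $\M$. Replacing $F_J$ by
$F_J\cup E$ and $X$ by a suitable tail of $Y$ gives an extension.
\end{fact}

\begin{proof}
Take the tail above $E$, and far enough out for \eqref{eq5} to hold
for all $\sigma\in[E]^{\leq m}$. The only new $m$-sets to check have
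the form $\sigma\cup\tau$ with $\sigma\in[E]^{\leq m}$ and $\tau$ in
the tail. For these, $c(\sigma\cup\tau)\in g(\sigma)\in J_{|\sigma|}$.
\end{proof}

List the trace operators over $Z$. Start with all $F_J=\emptyset$ and
$X=X_0$, and give each palette a pointer to the first operator. At each
step let $\Psi_J$ be the operator to which $J$ points. Pass to an
extension in which, for some $J$, the set $F_J$ has grown and $(F_J,X)$
defeats $\Psi_J$. Then advance the pointer of this $J$.

\subsection{Verification}

We must show that every step can be carried out.

\begin{lemma}
\label{lem6}
For every condition and every choice of trace operators $\Psi_J$ over
$Z$, there are a palette $J$ and an extension in which $F_J$ is
strictly larger and $(F_J,X)$ defeats $\Psi_J$.
\end{lemma}

Granting the lemma, some pointer $J$ advances infinitely often. The
union $G$ of the sets $F_J$ is infinite, and all colors on $[G]^m$
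belong to $\operatorname{col}(J)$. Every trace operator is defeated
along $G$, so $f$ escapes $Z\oplus G$. This proves (A$_m$), and with it
Theorem \ref{th2}.

\begin{proof}[Proof of Lemma \ref{lem6}]
Suppose there is no such extension. By Fact \ref{fac2}:
\begin{itemize}
\item[$(\dagger)$] If $E\subseteq X$ is $J$-good for $g$, and
$Y\subseteq X$ is an infinite set in $\M$ with $E<Y$, then for every
$j$ there is a finite $\rho\subseteq Y$ with
$f(j)\in\Psi_{J,j}^{F_J\cup E\cup\rho}$.
\end{itemize}
We build a tame $Z\oplus X$-trace of $f$, which contradicts the choice
of $\M$.

Let $h=\exp_d$ bound all the $\Psi_J$, and put $L=2^{2^{k+m}}$. The
finite Ramsey numbers for a fixed exponent and a fixed number of colors
are bounded by a tower of fixed height \cite{ER}. So there is a $d'$
such that $R=\exp_{d'}(j)$ has the following property for every $j$.
For any $L$-coloring of $[\{1,\ldots,R\}]^{\leq m+1}$, there is a set
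$Q$ of size $h(j)+m+1$ on which the color of a subset depends only on
its size. We fix $j$; the enumeration below is uniform in $j$.

Given a coloring $\gamma$ of sets of size at most $m$, call $Y$
\emph{narrow} for $\gamma$ if $\gamma$ takes at most $S_p$ values on
$[Y]^p$ for each $1\leq p\leq m$. Put $s=S_1+\cdots+S_m$.

\emph{The enumeration.} Let $t_0=0$. We attempt rounds
$r=1,\ldots,R$ in order. At round $r$ put
\[
P_r=X\cap[0,t_{r-1}),\qquad
N_r=(2^k+1)^{R\,2^{t_{r-1}}(s+1)^R}.
\]
Search for a number $v_r\notin\{v_1,\ldots,v_{r-1}\}$, a guess $g_r$ on
$P_r$, and a number $t_r>t_{r-1}$ with the following property, where
$I_r=X\cap[t_{r-1},t_r)$. Every $N_r$-coloring of $[I_r]^{\leq m}$ has
a nonempty narrow set $Y\subseteq I_r$ such that:
\begin{itemize}
\item[$(*_r)$] For every palette $J$ and every $E\subseteq P_r$ that is
$J$-good for $g_r$, there is a $\rho\subseteq Y$ with
$v_r\in\Psi_{J,j}^{F_J\cup E\cup\rho}$.
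\end{itemize}
This property of $(v_r,g_r,t_r)$ is $Z\oplus X$-decidable. If the
search succeeds, enumerate $v_r$ into $T_j$ and go to the next round.
Thus $(T_j)$ is tame and uniformly $Z\oplus X$-c.e.

\emph{A round succeeds if $f(j)$ has not yet been enumerated.} Consider
$v_r=f(j)$, and let $g_r$ be the restriction of $g$. Suppose that no
$t_r$ works. The colorings witnessing failure are closed under
restriction, so they form an infinite $Z\oplus X$-computable tree with
computably bounded branching. A path gives an $N_r$-coloring
$\gamma\in\M$ of $[X\setminus P_r]^{\leq m}$ for which no nonempty
finite narrow set satisfies $(*_r)$. Apply $\RT^p_{<\infty,S_p}$ in
$\M$ for $p=1,\ldots,m$ to obtain an infinite narrow set
$Y\subseteq X\setminus P_r$ in $\M$. There are only finitely many pairs
$J,E$ to consider, so by $(\dagger)$ some nonempty finite subset of $Y$
satisfies $(*_r)$. This is a contradiction.

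It now suffices to show that not all $R$ rounds can succeed, for then
$f(j)\in T_j$. Suppose that they all do.

\emph{Choosing narrow sets.} We choose $Y_r\subseteq I_r$ for
$r=R,R-1,\ldots,1$, each with at most $s$ distinguished subsets called
its representatives. Suppose this is done for all $r'>r$. Let $\Pi_r$
be the family of unions containing at most one representative from each
such $Y_{r'}$, including the empty union. Then $|\Pi_r|\leq(s+1)^R$.
For $\tau\in[I_r]^{\leq m}$, let $\gamma_r(\tau)$ be the function
\[
(q,\sigma,\pi)\longmapsto g_q(\sigma\cup\tau\cup\pi)
\qquad(1\leq q\leq R,\ \sigma\subseteq P_r,\ \pi\in\Pi_r),
\]
with an extra symbol as value when the right side is undefined. The
coloring $\gamma_r$ has at most $N_r$ colors. Let $Y_r$ be a nonempty
narrow set for $\gamma_r$ satisfying $(*_r)$. For each $p\leq m$ and
each value of $\gamma_r$ on $[Y_r]^p$, choose one representative in
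$[Y_r]^p$ with that value.

Let $r_1<\cdots<r_a<q\leq R$, and let $\vec n=(n_1,\ldots,n_a)$ be
positive integers with sum at most $m$. Put
\[
V(r_1,\ldots,r_a,q;\vec n)=
\{g_q(\tau_1\cup\cdots\cup\tau_a):\tau_i\in[Y_{r_i}]^{n_i}\}.
\]
Replace $\tau_a,\tau_{a-1},\ldots,\tau_1$, in this order, by their
representatives. When $\tau_i$ is replaced, the earlier sets have union
contained in $P_{r_i}$ and the later ones have union in $\Pi_{r_i}$.
By the definition of $\gamma_{r_i}$, the value of $g_q$ does not
change. Hence
\begin{equation}
\label{eq6}
|V(r_1,\ldots,r_a,q;\vec n)|\leq S_{n_1}\cdots S_{n_a}.
\end{equation}

\emph{Choosing a palette.} For $1\leq a\leq m$, color
$\{r_1<\cdots<r_a<q\}$ by the function
$\vec n\mapsto V(r_1,\ldots,r_a,q;\vec n)$. There are fewer than $2^m$
sequences $\vec n$, so at most $L$ colors are used for each $a$. Take
$Q=\{q_0<q_1<\cdots\}$ as in the choice of $R$. For tuples from $Q$,
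the set $V$ depends only on $\vec n$; call it $V(\vec n)$. Define
\[
J_p=\bigcup_{n_1+\cdots+n_a=p}V(\vec n).
\]
By \eqref{eq6}, $|J_p|\leq w_p$, so $J=(J_1,\ldots,J_m)$ is a palette.
By its definition, every nonempty subset of
$Y_{q_0}\cup\cdots\cup Y_{q_{i-1}}$ is $J$-good for $g_{q_i}$.

Start with $E_0=Y_{q_0}$. For $1\leq i<|Q|$, apply $(*_{q_i})$ to $J$
and $E_{i-1}$. It gives $\rho_i\subseteq Y_{q_i}$ such that
$E_i=E_{i-1}\cup\rho_i$ satisfies
$v_{q_i}\in\Psi_{J,j}^{F_J\cup E_i}$. Each $E_i$ end extends the
previous one. So for the last set $E$, the set
$\Psi_{J,j}^{F_J\cup E}$ contains $|Q|-1>h(j)$ distinct numbers. This
contradicts the bound on $\Psi_J$.
\end{proof}

\section{Applications}
\label{sec5}

\begin{lemma}
\label{lem7}
There are a function $f\leq_T\emptyset'$ and an $\omega$-model $\M$ of
$\WKL$ such that $\M$ satisfies $\RT^n_{<\infty,S_n}$ for every $n$,
and $f$ escapes every member of $\M$.
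\end{lemma}

\begin{proof}
For $j=\langle e,d\rangle$, consider the $j$th set in the $e$th
uniformly c.e.\ sequence. Let $f(j)$ be the least number that is not
among the first $\exp_d(j)$ elements enumerated into it. Then
$f\leq_T\emptyset'$ and $f$ escapes $\emptyset$.

Use Lemma \ref{lem3} and (B$_n$) to build
$\emptyset=Z_0\leq_TZ_1\leq_T\cdots$, all escaped by $f$, such that
every infinite binary tree and every instance of $\RT^n_{<\infty,S_n}$
computable in some $Z_i$ has a solution computable in a later one. Let
$\M$ be the ideal they generate.
\end{proof}

We code $f$ by independent clopen sets, as in \cite{TZ}.

\begin{proof}[Proof of Theorem \ref{th1}(2)]
Take $f$ and $\M$ from Lemma \ref{lem7}. For $j\geq2$ let
\[
B_{j,v}=\{X:X(i)=0\text{ whenever }jv\leq i<j(v+1)\}.
\]
For fixed $j$ these sets are independent and have measure $2^{-j}$. The
set
\[
P=2^\omega\setminus\bigcup_{j\geq2}B_{j,f(j)}
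\]
has measure at least $1/2$. It has a computable $G_\delta$ code, since
for a computable approximation $(f_t)$ to $f$,
\[
X\in P\ \leftrightarrow\
\forall j\geq2\ \forall s\ \exists t\geq s\ (X\notin B_{j,f_t(j)}).
\]

Suppose that $\M$ satisfies $\REG$. Then some $Z\in\M$ codes a closed
set $C$ of measure $\delta>0$ all of whose points in $\M$ belong to
$P$. For each $j\geq2$ the set $C\cap B_{j,f(j)}$ is empty, since
otherwise it would have a point in $\M$ by $\WKL$. So $f(j)$ belongs to
\[
T_j=\{v:C\cap B_{j,v}=\emptyset\}.
\]
These sets are uniformly $Z$-c.e.\ by compactness. If $T_j$ has at
least $a$ elements, then independence gives $\delta\leq(1-2^{-j})^a$.
Hence $|T_j|\leq2^j\ln(1/\delta)$. Putting $T_j=\{f(j)\}$ for $j<2$
gives a tame $Z$-trace of $f$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
By Theorem \ref{th1}(1), a $G_\delta$ set of positive measure contains
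a closed set of positive measure, and this has a point by $\WWKL$. The
dominated convergence theorem follows by the equivalence from
\cite{ADR} quoted in Section \ref{sec1}. In an $\omega$-model the same
argument applies to every class arithmetical in a member of the model,
by the last sentence of Section \ref{sec3}. The class of $r$-random
sets is arithmetical and has measure one. Finally,
$C_4=5<\min\{11,3!\}$, so Theorem \ref{thCP} gives the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Suppose $\ell<S_n$. Let $(a_s)$ be a Cauchy sequence in an
$\omega$-model of $\RT^n_{<\infty,\ell}$, and let $Z$ in the model code
the sequence and its space. Compute from $Z$ rationals $q_j(u,v)$
within $2^{-j^2}$ of $d(a_u,a_v)$. Let $f_s(j)$ be the least $u\leq s$
such that $q_j(u,v)\leq2\cdot2^{-j^2}$ for all $v\in[u,s]$. It is
nondecreasing in $s$, and bounded because the sequence is Cauchy. So
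$(f_s)$ converges pointwise. Moreover,
\[
f_x(j)=f_y(j)\ \rightarrow\ d(a_x,a_y)\leq6\cdot2^{-j^2}.
\]
Apply $\RT^n_{<\infty,\ell}$ to the coloring by shapes, and take $Y$
and $b$ from Lemma \ref{lem1}. For every $j$, fewer than $b^{j+1}$ of
the distances $d(a_{y_i},a_{y_{i+1}})$ exceed $6\cdot2^{-j^2}$. Thus
only finitely many exceed $6$, and the sum of the others is at most
$\sum_j6\,b^{j+2}2^{-j^2}<\infty$.

Suppose $\ell\geq S_n$, and take $f$ and $\M$ from Lemma \ref{lem7}.
Give Baire space the metric $2^{-j}$, where $j$ is the first place of
disagreement. A computable approximation $(f_s)$ to $f$ is a Cauchy
sequence in this space. Along a subsequence of length at most $L$,
coordinate $j$ changes at most $L2^j$ times. The values it takes form a
tame trace of $f$ relative to the subsequence. So no such subsequence
belongs to $\M$.
\end{proof}

\section{Remarks}
\label{sec6}

\begin{remark}
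\label{rem1}
Lemma \ref{lem1}, applied to the function of Lemma \ref{lem7}, shows
that $S_m$ cannot be lowered in (B$_m$). The proof of Lemma \ref{lem5}
then shows that $S_{m+1}$ cannot be lowered in (A$_m$).
\end{remark}

\begin{remark}
For $n\geq8$ and $S_n\leq\ell<(n-1)!$, the principle
$\RT^n_{<\infty,\ell}$ gives dominating functions by Lemma \ref{lem2},
but it does not give regularity, even with $\WKL$. So the Ramsey
hierarchy separates domination from the almost everywhere domination of
\cite{DS}.
\end{remark}

\begin{question}
Which of the principles $\RT^n_{<\infty,\ell}$ with $3\leq n\leq7$ and
$(n-1)!\leq\ell<S_n$ imply $\REG$? By Section \ref{sec3}, over
$\omega$-models it would suffice to obtain dominating functions.
\end{question}

\begin{question}
For $n\geq8$, does $\WWKL+\RT^n_{<\infty,S_n}$ prove the dominated
convergence theorem? In our model the set $P$ of Section \ref{sec5} has
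no coded closed subset of positive measure, but the proof does not
prevent $P$ from having a point.
\end{question}

\begin{thebibliography}{99}

\bibitem{ADR}
J. Avigad, E. Dean, and J. Rute, \emph{Algorithmic randomness, reverse
mathematics, and the dominated convergence theorem}, Ann. Pure Appl.
Logic \textbf{163} (2012), 1854--1864.

\bibitem{BMN}
G. Barmpalias, J. S. Miller, and A. Nies, \emph{Randomness notions and
partial relativization}, Israel J. Math. \textbf{191} (2012), 791--816.

\bibitem{CGM}
P. Cholak, N. Greenberg, and J. S. Miller, \emph{Uniform almost
everywhere domination}, J. Symbolic Logic \textbf{71} (2006),
1057--1072.

\bibitem{CJS}
P. Cholak, C. G. Jockusch, and T. A. Slaman, \emph{On the strength of
Ramsey's theorem for pairs}, J. Symbolic Logic \textbf{66} (2001),
1--55.

\bibitem{CP}
P. Cholak and L. Patey, \emph{Thin set theorems and cone avoidance},
Trans. Amer. Math. Soc. \textbf{373} (2020), 2743--2773.

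\bibitem{DS}
N. Dobrinen and S. G. Simpson, \emph{Almost everywhere domination},
J. Symbolic Logic \textbf{69} (2004), 914--922.

\bibitem{DDHMS}
F. G. Dorais, D. D. Dzhafarov, J. L. Hirst, J. R. Mileti, and
P. Shafer, \emph{On uniform relationships between combinatorial
problems}, Trans. Amer. Math. Soc. \textbf{368} (2016), 1321--1359.

\bibitem{DH}
R. G. Downey and D. R. Hirschfeldt, \emph{Algorithmic randomness and
complexity}, Springer, 2010.

\bibitem{DJ}
D. D. Dzhafarov and C. G. Jockusch, \emph{Ramsey's theorem and cone
avoidance}, J. Symbolic Logic \textbf{74} (2009), 557--578.

\bibitem{ER}
P. Erd\H{o}s and R. Rado, \emph{Combinatorial theorems on
classifications of subsets of a given set}, Proc. London Math. Soc. (3)
\textbf{2} (1952), 417--439.

\bibitem{HJS}
R. H\"olzl, S. Jain, and F. Stephan, \emph{Inductive inference and
reverse mathematics}, Ann. Pure Appl. Logic \textbf{167} (2016),
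1242--1266.

\bibitem{KMS}
B. Kjos-Hanssen, J. S. Miller, and R. Solomon, \emph{Lowness notions,
measure and domination}, J. London Math. Soc. (2) \textbf{85} (2012),
869--888.

\bibitem{Liu}
L. Liu, \emph{Cone avoiding closed sets}, Trans. Amer. Math. Soc.
\textbf{367} (2015), 1609--1630.

\bibitem{SS}
D. Seetapun and T. A. Slaman, \emph{On the strength of Ramsey's
theorem}, Notre Dame J. Formal Logic \textbf{36} (1995), 570--582.

\bibitem{Simpson}
S. G. Simpson, \emph{Subsystems of second order arithmetic}, 2nd ed.,
Cambridge University Press, 2009.

\bibitem{Stanley}
R. P. Stanley, \emph{Enumerative combinatorics}, vol.~2, Cambridge
University Press, 1999.

\bibitem{TZ}
S. A. Terwijn and D. Zambella, \emph{Computational randomness and
lowness}, J. Symbolic Logic \textbf{66} (2001), 1199--1205.

\bibitem{Wang}
W. Wang, \emph{Some logically weak Ramseyan theorems}, Adv. Math.
\textbf{261} (2014), 1--25.

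\end{thebibliography}

\end{document}
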